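\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\et}{\eta}
\newcommand{\te}{\theta}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\Sk}{{\mathcal{T}}}
\newcommand{\tp}{{\mathrm{t}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Simple noncommutative tori are AT]{An elementary proof that
simple noncommutative tori are AT~algebras}
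\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 46L35; Secondary 46L05, 46L87.}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We give a short proof of the theorem of Phillips that simple
noncommutative tori, in every dimension, are AT~algebras with real rank zero.
The approximating circle algebras are obtained by cutting repeatedly
with one explicit projection, a Rieffel projection for the
angle~$\frac{1}{2}$.
The construction uses no K-theory, Rokhlin property, or classification
theorem, and it does not assume the Elliott-Evans Theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\indent
The noncommutative torus $A_{\te}$ is generated by $d$ unitaries whose
commutators are scalars, prescribed by a skew symmetric real matrix~$\te$.
The main theorem of Phillips' paper~\cite{Ph1}
(Theorem~7.6 there; see also~\cite{Ph2})
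states that for nondegenerate $\te$ this algebra is a simple AT~algebra
with real rank zero, and hence has tracial rank zero.
We give a new proof of this statement,
which is Theorem~\ref{Main} below.

The case $d = 2$ is due to Elliott and Evans~\cite{EE},
and the case $d = 3$ to Q.~Lin~\cite{LQ},
who used the cut-down method of~\cite{EL}.
In higher dimensions, Boca~\cite{Bc} treated almost all~$\te$,
and Kishimoto (Corollary~6.6 of~\cite{Ks}) treated a class containing
all $\te$ with generic entries.
The proof in~\cite{Ph1} starts from the theorems of Elliott-Evans and
Kishimoto.
It reaches the remaining matrices by transferring tracial rank zero
across actions of finite cyclic groups with the tracial Rokhlin property,
and then recovers the AT~structure from H.~Lin's classification
theorem~\cite{Ln2}.
One can now also obtain tracial rank zero from general theory,
by way of approximate divisibility~\cite{BKR},
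${\mathcal{Z}}$-stability~\cite{TW}, quasidiagonality, and~\cite{MS}.
That argument is quick to state, but it rests on several long papers,
and it too ends with the Universal Coefficient Theorem and classification.

Our proof applies one construction in two ways.
Suppose that $X$ and $Y$ are anticommuting unitaries,
and that the generators $u_1, \dots, u_d$ commute with them up to scalars
close to~$1$.
A Rieffel projection in $C^* (X, Y)$ then almost commutes with
the~$u_j$.
After a small correction, the cut-downs of the $u_j$ by this projection
and by its complement satisfy exactly the relations for two new matrices
$\te^{+}$ and $\te^{-}$, which are given by a simple formula.

First take $X = u_1^q$ and $Y = u_2^r$.
For a dense set of matrices $\te$, this can be done so that one generator
in each of the two corners has finite order.
The dimension thus drops by one,
and induction and the Baire Category Theorem show that
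$A_{\te}$ is~AT for generic~$\te$.
Next, let $\te$ be any nondegenerate matrix,
and take $X$ and $Y$ to be sequences of monomials.
Now there is enough freedom to make $\te^{\pm}$ differ from $\te$ in any one
pair of entries, by any sufficiently small amount.
After $d (d - 1) / 2$ such cuts the matrices in all the corners are generic,
and the theorem follows.

Several of the ingredients are old.
The projection and the inner product of Section~\ref{Sec:Cut} are
Rieffel's~\cite{Rf1}.
The correction is parallel transport for Connes' constant curvature
connection on a Heisenberg module~\cite{Cn};
compare the description of the endomorphism algebras of such modules
in~\cite{Rf2}.
The use of $u_1^q$ and $u_2^r$, for consecutive continued fraction
denominators $q$ and $r$, comes from~\cite{EE}.
Section~\ref{Sec:Generic} is closest to that paper and
to~\cite{EL}, \cite{LQ}, and~\cite{Bc},
and its conclusion was known before~\cite{Ph1}.
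Lemma~\ref{Monomials} is a variant of Lemma~4.6 of~\cite{BKR} and
Lemma~6.12 of~\cite{Ph1}.
To our knowledge, the new points are that an arbitrary simple torus can
be cut into generic ones, and that the single angle $\frac{1}{2}$
suffices throughout.
The first of these is what replaces the Rokhlin property and
classification.

For the AT~structure we quote only two standard facts about circle algebras,
their semiprojectivity and the local characterization of their direct limits
(Theorem~\ref{Circle}).
The other assertions of the main theorem follow from the known facts
in Theorem~\ref{Known}, which are also used in~\cite{Ph1}.

In Section~\ref{Sec:Approx} we introduce a number $\rh (\te)$,
which measures how far the generators of $A_{\te}$ are from a circle algebra.
Section~\ref{Sec:Cut} contains the cutting construction.
We show that $\rh (\te) = 0$ for generic $\te$ in
Section~\ref{Sec:Generic}, and for all nondegenerate $\te$ in
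Section~\ref{Sec:Simple}.

Throughout, $e (t) = \exp (2 \pi i t)$.
The scalar product on $\R^d$ is written $x \cdot y$,
and the transpose of a matrix $L$ is written $L^{\tp}$.
For $a, b \in \R^d$, we let $a \wedge b$ be the matrix with entries
$a_j b_k - a_k b_j$.

\section{Approximation by circle algebras}\label{Sec:Approx}

\indent
In this section we reduce the AT~property of $A_{\te}$ to the vanishing
of an upper semicontinuous function of~$\te$.

\begin{ntn}\label{Torus}
Let $\Sk_d$ be the vector space of skew symmetric real $d \times d$ matrices.
For $\te \in \Sk_d$, a {\emph{$\te$-tuple}} in a unital C*-algebra
is a tuple $u = (u_1, \dots, u_d)$ of unitaries such that
$u_k u_j = e (\te_{j, k}) u_j u_k$ for all $j$ and~$k$.
The algebra $A_{\te}$ is the universal C*-algebra generated by a $\te$-tuple.
For $x \in \Z^d$ set $u^x = u_1^{x_1} \cdots u_d^{x_d}$, so that
\begin{equation}\label{Eq:Comm}
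u^y u^x = e (x \cdot \te y) \, u^x u^y.
\end{equation}
\end{ntn}

A {\emph{circle algebra}} is a finite direct sum of algebras
$C (S^1, M_n)$, and an {\emph{AT~algebra}} is the direct limit of a
sequence of circle algebras.
For the first part of the next theorem, see Chapter~14 of~\cite{Lr}.
The second part is a consequence of the first.
It goes back to Theorem~4.3 of~\cite{El},
and is proved in the form given here in Section~3 of~\cite{Th}.

\begin{thm}\label{Circle}
\mbox{}
\begin{itemize}
\item[(1)]
Circle algebras are semiprojective.
In particular, a homomorphism from a circle algebra to a quotient
$\prod_n D_n / \bigoplus_n D_n$ lifts to a homomorphism to $\prod_n D_n$.
\item[(2)]
Let $A$ be a separable C*-algebra.
If every finite subset of $A$ can be approximated arbitrarily well
by elements of an AT~subalgebra of $A$, then $A$ is an AT~algebra.
\end{itemize}
\end{thm}

\begin{dfn}\label{Rho}
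For a finite tuple $c = (c_1, \dots, c_d)$ in a C*-algebra $D$, set
\[
\rh_D (c) = \inf_{\ph} \, \max_j \, \dist (c_j, \, \ph (C)),
\]
the infimum being over all circle algebras $C$ and all homomorphisms
$\ph \colon C \to D$.
We write $\rh (\te)$ for $\rh_{A_{\te}} (u)$,
where $u$ is the generating $\te$-tuple.
\end{dfn}

\begin{rmk}\label{Basic}
The following properties are immediate from the definition.
\begin{itemize}
\item[(1)]
If $\pi \colon D \to E$ is a homomorphism,
then $\rh_E (\pi (c)) \leq \rh_D (c)$.
Thus $\rh_D (u) \leq \rh (\te)$ for every $\te$-tuple $u$ in~$D$.
\item[(2)]
If $p_{+}$ and $p_{-}$ are orthogonal projections in $D$,
and $c^{\pm}$ is a $d$-tuple in $p_{\pm} D p_{\pm}$, then
\[
\rh_D (c) \leq \max_j \| c_j - c_j^{+} - c_j^{-} \|
   + \max_{\pm} \rh_{p_{\pm} D p_{\pm}} (c^{\pm}).
\]
\end{itemize}
\end{rmk}

\begin{lem}\label{RhoZero}
Suppose $\rh (\te) = 0$.
Then $\rh_{M_q (A_{\te})} (c) = 0$ for every $q$ and every finite tuple $c$
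in $M_q (A_{\te})$, and $A_{\te}$ is an AT~algebra.
\end{lem}

\begin{proof}
Approximate the matrix entries of the $c_j$ by polynomials in the
generators and their adjoints.
If the generators are close enough to $\ph (C)$, then these polynomials
are close to $\ph (C)$.
Since $M_q (C)$ is again a circle algebra, the first statement follows.

By Theorem~\ref{Circle}(2), it remains to see that a quotient of a circle
algebra is~AT, and it suffices to consider $C (K)$ for a proper closed subset
$K \subset S^1$.
Write $K$ as a decreasing intersection of sets $K_n$,
each a finite disjoint union of closed arcs.
An arc is a retract of the circle,
so the identity map of $C (K_n)$ factors through a circle algebra~$C_n$.
Therefore $C (K) = \varinjlim C (K_n) \cong \varinjlim C_n$.
\end{proof}

\begin{lem}\label{Lift}
Let $u^{(n)}$ be a $d$-tuple of unitaries in a unital C*-algebra $D_n$,
for $n \geq 1$, and let $u$ be the resulting tuple in
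$D = \prod_n D_n / \bigoplus_n D_n$.
Then
\[
\limsup_{n \to \infty} \rh_{D_n} (u^{(n)}) \leq \rh_D (u).
\]
In particular, $\te \mapsto \rh (\te)$ is upper semicontinuous on~$\Sk_d$.
\end{lem}

\begin{proof}
By Theorem~\ref{Circle}(1), a homomorphism $\ph$ from a circle algebra $C$
to $D$ is induced by homomorphisms $\ph_n \colon C \to D_n$.
For $c \in C$ we have
$\| u_j - \ph (c) \| = \limsup_n \| u_j^{(n)} - \ph_n (c) \|$,
which gives the inequality.
If $\te^{(n)} \to \te$, take $u^{(n)}$ to be the generating tuple of
$A_{\te^{(n)}}$.
Then $u$ is a $\te$-tuple, so
$\limsup_n \rh (\te^{(n)}) \leq \rh_D (u) \leq \rh (\te)$.
\end{proof}

\section{Cutting by a Rieffel projection}\label{Sec:Cut}

\indent
In this section we give the construction on which the rest of the paper
is based.
Let $B$ be the universal C*-algebra generated by unitaries $X$ and $Y$
with $Y X = - X Y$.
For $s = (a, b) \in \R^2$, let $\gm_s$ be the automorphism of $B$ such that
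$\gm_s (X) = e (a) X$ and $\gm_s (Y) = e (b) Y$.

\begin{lem}\label{Transport}
There are projections $p_{+}, p_{-} \in B$ with $p_{+} + p_{-} = 1$,
and norm continuous functions $W_{\pm} \colon \R^2 \to B$ with
$W_{\pm} (0) = p_{\pm}$, such that for all $s = (a, b)$ and $s' = (a', b')$:
\begin{itemize}
\item[(1)]
$W_{\pm} (s) W_{\pm} (s)^* = p_{\pm}$ and
$W_{\pm} (s)^* W_{\pm} (s) = \gm_s (p_{\pm})$.
\item[(2)]
$W_{\pm} (s) \gm_s (W_{\pm} (s')) = e (\pm 2 a b') W_{\pm} (s + s')$.
\item[(3)]
$W_{+} \bigl( 0, - \frac{1}{2} \bigr) X = p_{+}$ and
$W_{-} \bigl( - \frac{1}{2}, 0 \bigr) Y = p_{-}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a sign, and set $\et = \pm \frac{1}{2}$.
Identify $C^* (X)$ with the continuous functions of period $1$ on $\R$,
with $X$ corresponding to $t \mapsto e (t)$.
Then $(Y F Y^*) (t) = F (t + \et)$ for $F \in C^* (X)$.
For $\xi, \zt \in C_{\mathrm{c}} (\R)$ define an element of $B$ by the
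finite sum
\[
\langle \xi, \zt \rangle = \sum_{n \in \Z} F_n Y^n,
\qquad {\mbox{where}} \qquad
F_n (t) = \sum_{m \in \Z} \xi (t + m) \overline{\zt (t + m + n \et)}.
\]
This expression is conjugate linear in $\zt$,
and $\langle \xi, \zt \rangle^* = \langle \zt, \xi \rangle$.
For $s = (a, b)$ set
\[
(T_s \xi) (t) = e (- b t / \et) \, \xi (t + a).
\]
Substitution in the definitions gives
\begin{equation}\label{Eq:T}
T_s T_{s'} = e (- a b' / \et) T_{s + s'},
\qquad
\gm_s (\langle \xi, \zt \rangle) = \langle T_s \xi, T_s \zt \rangle,
\end{equation}
and
\begin{equation}\label{Eq:XY}
\langle \xi, \zt \rangle X = \langle \xi, T_{(0, \et)} \zt \rangle,
\qquad
\langle \xi, \zt \rangle Y = \langle \xi, T_{(- \et, 0)} \zt \rangle.
\end{equation}
(In the last three identities, the coefficient of $Y^n$ on both sides is
$e (n b) F_n (t + a)$, $e (t + n \et) F_n (t)$, and $F_{n - 1} (t)$
respectively.)

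Call $g \in C_{\mathrm{c}} (\R)$ a {\emph{window}} if it vanishes outside
an open interval of length~$1$ and
$\sum_{k \in \Z} | g (t + k / 2) |^2 = 1$ for all~$t$.
If $g$ is a window, then so is $T_s g$, and
\begin{equation}\label{Eq:Window}
\langle \xi, g \rangle \langle g, \zt \rangle = \langle \xi, \zt \rangle.
\end{equation}
Indeed, the coefficient of $Y^n$ on the left is
\[
\sum_{k, m, m'} \xi (t + m) \, \overline{g (t + m + k \et)} \,
   g (t + m' + k \et) \, \overline{\zt (t + m' + n \et)}.
\]
The terms with $m' \neq m$ vanish, and summing over $k$ leaves $F_n (t)$.

We use the window $g = g_{\pm}$, where
\[
g_{+} (t) = \sin (\pi t) \quad {\mbox{on $[0, 1]$}}
\andeqn
g_{-} (t) = e (t) \cos (\pi t) \quad
   {\mbox{on $\bigl[ - \frac{1}{2}, \frac{1}{2} \bigr]$}},
\]
both being zero elsewhere.
Define
\[
p_{\pm} = \langle g, g \rangle
\andeqn
W_{\pm} (s) = \langle g, T_s g \rangle.
\]
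The function $W_{\pm}$ is continuous, since for $s$ in a bounded set and
$t \in [0, 1]$ only finitely many $m$ and $n$ contribute.
By~(\ref{Eq:Window}), $p_{\pm}$ is a projection.
Applying~(\ref{Eq:Window}) to the windows $T_s g$ and $g$,
and using~(\ref{Eq:T}), we get~(1).
In the same way,
\[
W_{\pm} (s) \gm_s (W_{\pm} (s'))
 = \langle g, T_s g \rangle \langle T_s g, T_s T_{s'} g \rangle
 = \langle g, T_s T_{s'} g \rangle
 = e (a b' / \et) W_{\pm} (s + s'),
\]
which is~(2).
{}From~(\ref{Eq:XY}) we get
$W_{\pm} (0, - \et) X = p_{\pm} = W_{\pm} (\et, 0) Y$,
which contains~(3).

It remains to show that $p_{+} + p_{-} = 1$.
Only $Y^{-1}$, $Y^0$, and $Y$ occur in $p_{\pm}$.
The coefficients of $Y^0$ are $\sin^2 (\pi t)$ and $\cos^2 (\pi t)$.
The coefficients of $Y$ both vanish on $\bigl[ \frac{1}{2}, 1 \bigr]$,
and on $\bigl[ 0, \frac{1}{2} \bigr]$ they are
\[
g_{+} (t) \overline{g_{+} \bigl( t + \tfrac{1}{2} \bigr)}
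   = \sin (\pi t) \cos (\pi t)
\andeqn
g_{-} (t) \overline{g_{-} \bigl( t - \tfrac{1}{2} \bigr)}
   = - \cos (\pi t) \sin (\pi t).
\]
So the terms in $Y$ cancel, as do their adjoints, the terms in~$Y^{-1}$.
\end{proof}

\begin{ntn}\label{Delta}
For each $\ep > 0$, use continuity at $0$ to fix $\dt (\ep) > 0$ such that
$\| 1 - W_{+} (a, b) - W_{-} (a, b) \| \leq \ep$
whenever $| a |, \, | b | \leq \dt (\ep)$.
\end{ntn}

\begin{prp}\label{Cut}
Let $\te \in \Sk_d$, let $u$ be a $\te$-tuple in a unital C*-algebra $D$,
and let $\ep > 0$.
Let $a, b \in [- \dt (\ep), \, \dt (\ep)]^d$,
and suppose that $X, Y \in D$ are unitaries such that, for all~$j$,
\begin{equation}\label{Eq:Hyp}
Y X = - X Y, \qquad
u_j X u_j^* = e (a_j) X, \andeqn
u_j Y u_j^* = e (b_j) Y.
\end{equation}
Set $\te^{\pm} = \te \mp 2 \, a \wedge b$.
Then there are projections $p_{\pm} \in D$ and $\te^{\pm}$-tuples $v^{\pm}$
in $p_{\pm} D p_{\pm}$ such that:
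\begin{itemize}
\item[(1)]
$\rh_D (u) \leq \ep + \max_{\pm} \rh_{p_{\pm} D p_{\pm}} (v^{\pm})$.
\item[(2)]
If $X = u_1^q$ and $(a_1, b_1) = \bigl( 0, - \frac{1}{2 q} \bigr)$,
with $q \geq 1$, then $(v_1^{+})^q = p_{+}$.
\item[(3)]
If $Y = u_2^r$ and $(a_2, b_2) = \bigl( - \frac{1}{2 r}, 0 \bigr)$,
with $r \geq 1$, then $(v_2^{-})^r = p_{-}$.
\end{itemize}
\end{prp}

\begin{proof}
The unitaries $X$ and $Y$ determine a unital homomorphism $B \to D$,
which we suppress in the notation.
With $s_j = (a_j, b_j)$, we have $u_j c u_j^* = \gm_{s_j} (c)$ in $D$
for $c \in B$.
Take $p_{\pm}$ and $W_{\pm}$ from Lemma~\ref{Transport}, and set
\[
v_j^{\pm} = W_{\pm} (s_j) u_j.
\]
This is a unitary in $p_{\pm} D p_{\pm}$ by Lemma~\ref{Transport}(1).
By Lemma~\ref{Transport}(2),
\[
v_j^{\pm} v_k^{\pm}
 = W_{\pm} (s_j) \gm_{s_j} (W_{\pm} (s_k)) u_j u_k
 = e (\pm 2 a_j b_k) W_{\pm} (s_j + s_k) u_j u_k.
\]
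Exchanging $j$ and $k$ and comparing, we get
$v_k^{\pm} v_j^{\pm} = e (\te^{\pm}_{j, k}) v_j^{\pm} v_k^{\pm}$.
Since $\| u_j - v_j^{+} - v_j^{-} \| \leq \ep$,
Part~(1) follows from Remark~\ref{Basic}(2).

If $a_j b_j = 0$, then Lemma~\ref{Transport}(2) and induction give
$(v_j^{\pm})^n = W_{\pm} (n s_j) u_j^n$ for $n \geq 1$.
Parts~(2) and~(3) now follow from Lemma~\ref{Transport}(3).
\end{proof}

\section{Generic noncommutative tori}\label{Sec:Generic}

\indent
In this section we prove by induction on $d$ that $\rh$ vanishes on a dense
$G_{\dt}$-set in~$\Sk_d$.
We first show how to discard a generator of finite order.

\begin{lem}\label{Drop}
Let $d \geq 2$, let $q \geq 1$, and let $m_2, \dots, m_d \in \Z$,
with $m_2$ prime to~$q$.
Then there is a $(d - 1) \times (d - 1)$ integer matrix $L$,
with $\det (L) \neq 0$, which has the following property.
Let $\ps \in \Sk_d$ satisfy $\ps_{1, j} = m_j / q$ for $j \geq 2$,
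and suppose that $\ps' = (\ps_{j, k})_{j, k \geq 2}$ satisfies
$\rh (L^{\tp} \ps' L) = 0$.
Then $\rh_D (v) = 0$ for every $\ps$-tuple $v$,
in any unital C*-algebra $D$, such that $v_1^q = 1$.
\end{lem}

\begin{proof}
Index the coordinates of $\Z^{d - 1}$ by $2, \dots, d$.
Take the columns of $L$ to be a basis of the finite index subgroup
$H = \{ x \in \Z^{d - 1} \colon m \cdot x \in q \Z \}$.

Let $f$ be the spectral projection of $v_1$ for the eigenvalue~$1$.
For $x \in \Z^{d - 1}$, the monomial
$v^x = v_2^{x_2} \cdots v_d^{x_d}$ conjugates $f$ to the spectral
projection of $v_1$ for $e (- m \cdot x / q)$.
Thus $v^x$ commutes with $f$ if $x \in H$, and $f v^x f = 0$ otherwise.
By~(\ref{Eq:Comm}), the elements $f v^x$, as $x$ runs through the columns
of $L$, form an $L^{\tp} \ps' L$-tuple in $f D f$.
We obtain a homomorphism $\pi \colon A_{L^{\tp} \ps' L} \to f D f$
whose range contains $f v^x f$ for all $x \in \Z^{d - 1}$.
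Since $f v_1 = f$, the range contains $f w f$ for every monomial $w$
in $v_1^{\pm 1}, \dots, v_d^{\pm 1}$.

Because $m_2$ is prime to $q$, the projections $v_2^k f v_2^{-k}$,
for $0 \leq k < q$, are all the spectral projections of $v_1$,
and they sum to~$1$.
So $c \mapsto (f v_2^{-k} c v_2^{l} f)_{0 \leq k, l < q}$
is an isomorphism from $D$ to $M_q (f D f)$.
It takes each $v_j$ to a matrix with entries in the range of~$\pi$.
Now apply Lemma~\ref{RhoZero} and Remark~\ref{Basic}(1).
\end{proof}

\begin{prp}\label{Generic}
For every $d \geq 1$, the set
$G_d = \{ \te \in \Sk_d \colon \rh (\te) = 0 \}$
is a dense $G_{\dt}$-set in~$\Sk_d$.
\end{prp}

\begin{proof}
For $d = 1$ the only algebra is $C (S^1)$.
Let $d \geq 2$, and assume the result for $d - 1$.
The sets $\{ \te \colon \rh (\te) < 1 / n \}$ are open by Lemma~\ref{Lift}.
By the Baire Category Theorem it therefore suffices,
given $\ep > 0$ and a nonempty open set $U \subset \Sk_d$,
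to find $\te \in U$ with $\rh (\te) \leq \ep$.

Choose $\te^0 \in U$ with $\te^0_{1, 2}$ irrational.
Consecutive convergents of its continued fraction provide integers
$m_2$ and $n_1$, and positive integers $q$ and $r$, both as large as we
like, such that
\[
- \frac{n_1}{r} < \te^0_{1, 2} < \frac{m_2}{q}
\andeqn
m_2 r + n_1 q = 1.
\]
Let $P$ be the affine space of all $\te \in \Sk_d$ for which $\te_{1, 2}$
is the midpoint of this interval, that is,
\[
\te_{1, 2} = \frac{m_2}{q} - \frac{1}{2 q r}
  = - \frac{n_1}{r} + \frac{1}{2 q r}.
\]
Set $m_1 = n_2 = 0$, and for $j \geq 3$ let $m_j$ and $n_j$ be integers
nearest to $q \te^0_{1, j}$ and $r \te^0_{2, j}$.
For $\te \in P$ define $a, b \in \R^d$ by
\[
a_j = q \te_{1, j} - m_j \andeqn b_j = r \te_{2, j} - n_j.
\]
Then
\begin{equation}\label{Eq:ab}
(a_1, b_1) = \bigl( 0, - \tfrac{1}{2 q} \bigr)
\andeqn
(a_2, b_2) = \bigl( - \tfrac{1}{2 r}, 0 \bigr).
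\end{equation}
Let $V$ be the set of $\te \in P \cap U$ such that
$| a_j |, \, | b_j | < \dt (\ep)$ for all~$j$.
It is open in~$P$.
If $q$ and $r$ are large enough, it contains the element of $P$ with
$\te_{1, j} = m_j / q$, $\te_{2, j} = n_j / r$, and
$\te_{j, k} = \te^0_{j, k}$ for $j, k \geq 3$.
Fix such a choice of $q$ and~$r$.

For $\te \in P$ set $\te^{\pm} = \te \mp 2 \, a \wedge b$.
By~(\ref{Eq:ab}), for all $j$ we have
\begin{equation}\label{Eq:Rows}
\te^{+}_{1, j} = \frac{m_j}{q}, \quad
\te^{+}_{2, j} = 2 \te_{2, j} - \frac{n_j}{r}, \qquad
\te^{-}_{2, j} = \frac{n_j}{r}, \quad
\te^{-}_{1, j} = 2 \te_{1, j} - \frac{m_j}{q}.
\end{equation}
The map
\[
\te \mapsto \bigl( (\te_{1, j})_{j \geq 3}, \,
   (\te^{+}_{j, k})_{j, k \geq 2} \bigr)
\]
is a homeomorphism from $P$ to $\R^{d - 2} \times \Sk_{d - 1}$.
To invert it, solve~(\ref{Eq:Rows}) for the $\te_{2, j}$ with $j \geq 3$.
This determines $a$ and $b$, and then
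$\te_{j, k} = \te^{+}_{j, k} + 2 (a \wedge b)_{j, k}$ for $j, k \geq 3$.
Hence, with $L$ as in Lemma~\ref{Drop} for $q$ and $m_2, \dots, m_d$,
the formula
\[
\Phi_{+} (\te) = L^{\tp} \, (\te^{+}_{j, k})_{j, k \geq 2} \, L
\]
defines a continuous open map $\Phi_{+} \colon P \to \Sk_{d - 1}$.
Exchanging the indices $1$ and $2$, and using $\te^{-}$, $r$, and
$n_1, n_3, \dots, n_d$, we get in the same way a continuous open map
$\Phi_{-} \colon P \to \Sk_{d - 1}$.
By the induction hypothesis, $\Phi_{+}^{-1} (G_{d - 1})$ and
$\Phi_{-}^{-1} (G_{d - 1})$ are dense $G_{\dt}$-sets in~$P$.
Choose $\te \in V$ which lies in both.

In $D = A_{\te}$, the unitaries $X = u_1^q$ and $Y = u_2^r$
satisfy~(\ref{Eq:Hyp}), by the definition of $a$ and $b$ and because
$q r \te_{1, 2} = m_2 r - \frac{1}{2}$.
Let $p_{\pm}$ and $v^{\pm}$ be as in Proposition~\ref{Cut}.
By~(\ref{Eq:ab}), we have $(v_1^{+})^q = p_{+}$ and $(v_2^{-})^r = p_{-}$.
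So~(\ref{Eq:Rows}) and Lemma~\ref{Drop} give
$\rh_{p_{\pm} D p_{\pm}} (v^{\pm}) = 0$ for both signs.
Therefore $\rh (\te) \leq \ep$ by Proposition~\ref{Cut}(1).
\end{proof}

\section{Direct limit decomposition in the simple case}\label{Sec:Simple}

\indent
In this section we cut an arbitrary simple noncommutative torus into
generic ones, and prove the main theorem.

\begin{dfn}\label{Nondeg}
A matrix $\te \in \Sk_d$ is {\emph{nondegenerate}} if the only
$x \in \Z^d$ with $\te x \in \Z^d$ is $x = 0$.
\end{dfn}

If $\te$ is degenerate, then some $u^x$ with $x \neq 0$ is central
by~(\ref{Eq:Comm}), so $A_{\te}$ is not simple.

\begin{lem}\label{Monomials}
Let $\te \in \Sk_d$ be nondegenerate, and regard $A_{\te}$ as the algebra of
constant sequences in $D = \prod_n A_{\te} / \bigoplus_n A_{\te}$.
Then for all $a, b \in \R^d$ there are unitaries $X, Y \in D$
which satisfy~(\ref{Eq:Hyp}).
\end{lem}

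\begin{proof}
The subgroup $\te^{\tp} \Z^d$ has dense image in $\R^d / \Z^d$,
since the character given by $m \in \Z^d$ is trivial on it
only if $\te m \in \Z^d$.
As $\R^d / \Z^d$ has no isolated points,
there are nonzero $x_n \in \Z^d$ such that
$\| x_n \| \to \infty$ and $\te^{\tp} x_n \to a$ modulo~$\Z^d$.
Moving $b$ in the direction of $x_n$, choose $c_n \in \R^d$ with
\[
\| c_n - b \| \leq \| x_n \|^{-1}
\andeqn
x_n \cdot c_n \in \tfrac{1}{2} + \Z.
\]
Using density again, choose $y_n \in \Z^d$ such that
$\dist (\te^{\tp} y_n, \, c_n + \Z^d) < (n \| x_n \|)^{-1}$.
Then $\te^{\tp} y_n \to b$ modulo $\Z^d$, and
$x_n \cdot \te y_n = - x_n \cdot \te^{\tp} y_n \to \frac{1}{2}$
modulo~$\Z$.
By~(\ref{Eq:Comm}),
\[
u_j u^x u_j^* = e \bigl( (\te^{\tp} x)_j \bigr) u^x
\andeqn
u^{y_n} u^{x_n} = e (x_n \cdot \te y_n) u^{x_n} u^{y_n}.
\]
So we may take $X$ and $Y$ to be the classes of the sequences
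$(u^{x_n})$ and $(u^{y_n})$.
\end{proof}

Set $N = d (d - 1) / 2$, and let $E_1, \dots, E_N$ be the standard basis
of~$\Sk_d$.
Thus each $E_l$ is $z \wedge z'$ for two standard basis vectors $z$ and $z'$
of~$\R^d$.

\begin{cor}\label{Step}
Let $\te \in \Sk_d$ be nondegenerate, let $\ep > 0$,
and let $| t | \leq 2 \dt (\ep)^2$.
Then for $1 \leq l \leq N$ we have
\[
\rh (\te) \leq \ep + \max_{\pm} \rh (\te \pm t E_l).
\]
\end{cor}

\begin{proof}
Write $t E_l = 2 \, a \wedge b$ with
$a, b \in [- \dt (\ep), \, \dt (\ep)]^d$,
and take $D$, $X$, and $Y$ from Lemma~\ref{Monomials}.
Lemma~\ref{Lift} gives $\rh (\te) \leq \rh_D (u)$.
Proposition~\ref{Cut}(1) and Remark~\ref{Basic}(1) give
$\rh_D (u) \leq \ep + \max_{\pm} \rh (\te^{\pm})$.
\end{proof}

\begin{prp}\label{AllZero}
If $\te \in \Sk_d$ is nondegenerate, then $\rh (\te) = 0$.
\end{prp}

\begin{proof}
Let $\ep > 0$.
For $t \in \R^N$, $\sm \in \{ -1, 1 \}^N$, and $0 \leq l \leq N$, set
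\[
\te_{\sm, l} (t) = \te + \sum_{i = 1}^{l} \sm_i t_i E_i.
\]
For fixed $\sm$ and $l$, and fixed $x, m \in \Z^d$ with $x \neq 0$,
the equation $\te_{\sm, l} (t) x = m$ defines an affine subspace of $\R^N$,
possibly empty.
This subspace does not contain $0$, so it is nowhere dense.
Hence all the matrices $\te_{\sm, l} (t)$ are nondegenerate
for $t$ in a dense $G_{\dt}$-set.
Also, each $\te_{\sm, N}$ is a homeomorphism from $\R^N$ to~$\Sk_d$.
By Proposition~\ref{Generic} and the Baire Category Theorem,
we can therefore choose $t$, with $| t_i | \leq 2 \dt (\ep)^2$ for all $i$,
such that every $\te_{\sm, l} (t)$ is nondegenerate and every
$\te_{\sm, N} (t)$ is in~$G_d$.

Set $\mu_l = \max_{\sm} \rh (\te_{\sm, l} (t))$.
Then $\mu_0 = \rh (\te)$ and $\mu_N = 0$,
and Corollary~\ref{Step} gives $\mu_{l - 1} \leq \ep + \mu_l$ for
$1 \leq l \leq N$.
So $\rh (\te) \leq N \ep$.
Since $\ep > 0$ is arbitrary, $\rh (\te) = 0$.
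\end{proof}

The following known facts are needed only for the assertions of the main
theorem other than the AT~property.

\begin{thm}\label{Known}
\mbox{}
\begin{itemize}
\item[(1)]
(Theorem~3.7 and Lemma~3.1 of~\cite{Sl}.)
For nondegenerate $\te$, the algebra $A_{\te}$ is simple,
and its canonical trace is its only tracial state.
\item[(2)]
(A special case of Theorem~2 of~\cite{BDR}.)
A simple unital AT~algebra with a unique tracial state has real rank zero.
\item[(3)]
(A special case of Proposition~2.6 of~\cite{Ln1}.)
A simple unital AT~algebra with real rank zero has tracial rank zero.
\end{itemize}
\end{thm}

\begin{thm}\label{Main}
(Phillips.)
For every $d \geq 2$ and every nondegenerate $\te \in \Sk_d$,
the noncommutative torus $A_{\te}$ is a simple AT~algebra
whose real rank and tracial rank are both zero.
\end{thm}

\begin{proof}
By Proposition~\ref{AllZero} and Lemma~\ref{RhoZero},
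$A_{\te}$ is an AT~algebra.
The rest follows by applying the three parts of Theorem~\ref{Known}
in order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} B.~Blackadar, M.~D\u{a}d\u{a}rlat, and M.~R{\o}rdam,
{\emph{The real rank of inductive limit C*-algebras}},
Math.\ Scand.\ {\textbf{69}} (1991), 211--216.

\bibitem{BKR} B.~Blackadar, A.~Kumjian, and M.~R{\o}rdam,
{\emph{Approximately central matrix units and the structure of
noncommutative tori}},
K-Theory {\textbf{6}} (1992), 267--284.

\bibitem{Bc} F.~P.\ Boca,
{\emph{The structure of higher-dimensional noncommutative tori and metric
Diophantine approximation}},
J.~reine angew.\ Math.\ {\textbf{492}} (1997), 179--219.

\bibitem{Cn} A.~Connes,
{\emph{C*-alg\`{e}bres et g\'{e}om\'{e}trie diff\'{e}rentielle}},
C.~R.\ Acad.\ Sci.\ Paris S\'{e}r.~A {\textbf{290}} (1980), 599--604.

\bibitem{El} G.~A.\ Elliott,
{\emph{On the classification of C*-algebras of real rank zero}},
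J.~reine angew.\ Math.\ {\textbf{443}} (1993), 179--219.

\bibitem{EE} G.~A.\ Elliott and D.~E.\ Evans,
{\emph{The structure of the irrational rotation C*-algebra}},
Ann.\ of Math.\ (2) {\textbf{138}} (1993), 477--501.

\bibitem{EL} G.~A.\ Elliott and Q.~Lin,
{\emph{Cut-down method in the inductive limit decomposition of
non-commutative tori}},
J.~London Math.\ Soc.\ (2) {\textbf{54}} (1996), 121--134.

\bibitem{Ks} A.~Kishimoto,
{\emph{Unbounded derivations in AT~algebras}},
J.~Funct.\ Anal.\ {\textbf{160}} (1998), 270--311.

\bibitem{Ln1} H.~Lin,
{\emph{Tracially AF C*-algebras}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{353}} (2001), 693--722.

\bibitem{Ln2} H.~Lin,
{\emph{Classification of simple C*-algebras of tracial topological rank
zero}},
Duke Math.~J.\ {\textbf{125}} (2004), 91--119.

\bibitem{LQ} Q.~Lin,
{\emph{Cut-down method in the inductive limit decomposition of
non-commutative tori, III: a complete answer in 3-dimension}},
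Commun.\ Math.\ Phys.\ {\textbf{179}} (1996), 555--575.

\bibitem{Lr} T.~A.\ Loring,
{\emph{Lifting Solutions to Perturbing Problems in C*-Algebras}},
Fields Institute Monographs no.~8, Amer.\ Math.\ Soc., Providence RI, 1997.

\bibitem{MS} H.~Matui and Y.~Sato,
{\emph{Decomposition rank of UHF-absorbing C*-algebras}},
Duke Math.~J.\ {\textbf{163}} (2014), 2687--2708.

\bibitem{Ph1} N.~C.\ Phillips,
{\emph{Crossed products by finite cyclic group actions with the tracial
Rokhlin property}},
preprint, 2003 (arXiv:math/0306410).

\bibitem{Ph2} N.~C.\ Phillips,
{\emph{Every simple higher dimensional noncommutative torus is an
AT~algebra}},
preprint, 2006 (arXiv:math/0609783).

\bibitem{Rf1} M.~A.\ Rieffel,
{\emph{C*-algebras associated with irrational rotations}},
Pacific J.\ Math.\ {\textbf{93}} (1981), 415--429.

\bibitem{Rf2} M.~A.\ Rieffel,
{\emph{Projective modules over higher-dimensional non-commutative tori}},
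Canad.\ J.\ Math.\ {\textbf{40}} (1988), 257--338.

\bibitem{Sl} J.~Slawny,
{\emph{On factor representations and the C*-algebra of canonical
commutation relations}},
Commun.\ Math.\ Phys.\ {\textbf{24}} (1972), 151--170.

\bibitem{Th} H.~Thiel,
{\emph{Inductive limits of projective C*-algebras}},
J.~Noncommut.\ Geom.\ {\textbf{13}} (2019), 1435--1462 (arXiv:1105.1979).

\bibitem{TW} A.~S.\ Toms and W.~Winter,
{\emph{${\mathcal{Z}}$-stable ASH algebras}},
Canad.\ J.\ Math.\ {\textbf{60}} (2008), 703--720.

\end{thebibliography}

\end{document}
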